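\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Hartree scattering at and below the critical weight]
{Modified Scattering for the 3D Hartree Equation at and below the Critical Weight: Full Space and Robin Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

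\begin{abstract}
We prove modified scattering for the three-dimensional defocusing Hartree equation for data of arbitrary size in $H^{0,\beta}$, $\beta>\frac25$, both on $\R^3$ and on the half-space with a Robin boundary condition. This range extends below the scaling exponent $\frac12$, and the data may have infinite energy and infinite pseudoconformal energy. For either sign of the interaction we also treat small data at the endpoint $H^{0,\frac12}$, which is sharp for the focusing equation on $\R^3$. The main tool is an almost monotonicity formula for the Moreau envelope of the pseudoconformal energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Asymptotic behavior for weakly localized data}
Let $X$ be $\R^3$ or $\R^3_+=\{x_1>0\}$. We consider on $X$ the Hartree, or Schr\"odinger--Poisson, equation
\begin{equation}\label{Hartree}
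i\partial_tu-\Delta u+\lambda Vu=0,\qquad -\Delta V=|u|^2,\qquad u(0)=u_0,
\end{equation}
which is defocusing when $\lambda>0$. If $X=\R^3_+$, we fix $q>0$ and require
\begin{equation}\label{BC}
\partial_1u=qu,\qquad \partial_1V=0\qquad\text{on }\partial X.
\end{equation}
Each $u_0\in L^2(X)$ generates a unique Duhamel solution $u\in C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);L^3)$. By \emph{modified scattering} we mean that there is $h_\infty\in L^2(X)$ such that
\begin{equation}\label{MS}
u(x,t)=t^{-\frac32}e^{-i\frac{|x|^2}{4t}}\,h_\infty(x/t)\exp\!\big(i\lambda\log t\,\phi_\infty(x/t)\big)+\mathfrak r(x,t),
\qquad \lim_{t\to\infty}\|\mathfrak r(t)\|_{L^2}=0.
\end{equation}
Here $\phi_\infty=(-\Delta)^{-1}|h_\infty|^2\in L^{3,\infty}(X)$, with the Neumann Laplacian on the half-space.

Let $H^{0,\beta}(X)$ be the space with norm $\|\la x\ra^\beta f\|_{L^2}$. Pausader and Xie \cite{PX} proved \eqref{MS} for small data in $H^{0,\beta}(\R^3)$, $\beta>\frac12$, and for small data in $H^{0,1}(\R^3_+)$. For $\lambda>0$ and $X=\R^3$, Xie \cite{Xie} then removed the smallness assumption for data in $H^1\cap H^{0,1}$. Our main result needs neither smallness nor Sobolev regularity, and it allows weights below $\frac12$ in both geometries.

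\begin{theorem}\label{thm:large}
Let $X=\R^3$ or $X=\R^3_+$, and let $\lambda>0$ and $\beta>\frac25$. For every $u_0\in H^{0,\beta}(X)$, the solution of \eqref{Hartree}--\eqref{BC} satisfies \eqref{MS}. Moreover $\nabla\phi_\infty\in L^2(X)$, and
\begin{equation}\label{eq:field_decay}
\|\nabla V(t)\|_{L^2}\le Ct^{-\frac12},\qquad t\ge1,
\end{equation}
where $C$ depends only on $q$, $\lambda$, $\beta$ and $\|u_0\|_{H^{0,\beta}}$.
\end{theorem}

For an interaction of either sign, smallness at the critical weight is enough, and it yields a rate. The next result is proved in Appendix \ref{sec:small}.

\begin{theorem}\label{thm:small}
Let $X=\R^3$ or $X=\R^3_+$, and let $\lambda\in\R$, $\frac12\le\beta\le1$ and $0<\eta<\frac\beta2$. There is $\varepsilon_0=\varepsilon_0(q,\lambda,\beta,\eta)>0$ such that, if
\[
u_0\in H^{0,\beta}(X),\qquad \|u_0\|_{H^{0,1/2}}\le\varepsilon_0,
\]
then \eqref{MS} holds and, for $t\ge1$,
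\begin{equation}\label{eq:small_rate}
\|\mathfrak r(t)\|_{L^2}\lesssim t^{-\eta}\|u_0\|_{H^{0,\beta}},\qquad \|V(t)\|_{L^\infty}+\|u(t)\|_{L^3}^2\lesssim t^{-1}\|u_0\|_{H^{0,1/2}}^2.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:small} contains both theorems of \cite{PX}.
\begin{itemize}
\item The case $\beta=1$ gives \cite[Theorem 1]{PX}, with smallness required only in $H^{0,\frac12}$.
\item The case $\beta=\frac12$ is the endpoint of \cite[Theorem 2]{PX}, and the range $\eta<\frac1{10}$ there becomes $\eta<\frac14$.
\item On the half-space, it proves the extension to fractional weights anticipated in the closing remark of \cite{PX}.
\end{itemize}
\end{remark}

\subsubsection{The role of scaling}
On $\R^3$, the symmetry $u\mapsto\mu^2u(\mu x,\mu^2t)$ multiplies $\||x|^su_0\|_{L^2}$ by $\mu^{\frac12-s}$. As observed in \cite{PX}, when $\lambda<0$ the rescaled ground states of \cite{Lieb} are standing waves of arbitrarily small $H^{0,s}$ norm, for every $0\le s<\frac12$. For the focusing equation on $\R^3$, the smallness condition of Theorem \ref{thm:small} can therefore neither be dropped nor be imposed at a lower power weight. Theorem \ref{thm:large} shows that $\frac12$ is not a threshold for the defocusing equation.

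\subsubsection{Data of finite mass}
It is natural to ask whether any localization is needed when $\lambda>0$. For $t\ge1$, set
\begin{equation}\label{eq:gh}
g(y,t)=t^{\frac32}e^{i\frac{t|y|^2}{4}}u(ty,t),\qquad \theta(y,t)=\int_1^tV(\tau y,\tau)\,d\tau,\qquad h=e^{-i\lambda\theta}g.
\end{equation}
The question is whether $h(t)$ converges in $L^2$ for every $u_0\in L^2$. We do not settle it, and we do not claim that the exponent $\frac25$ is optimal. We do obtain a positive answer for generic data.

\begin{theorem}\label{thm:generic}
Let $X=\R^3$ or $X=\R^3_+$. For every $\lambda\in\R$ and $u_0\in L^2(X)$, the profile $h(t)$ converges weakly in $L^2$ as $t\to\infty$. If $\lambda>0$, the data for which the convergence is strong form a dense $G_\delta$ subset of $L^2(X)$.
\end{theorem}

\subsection{Prior work}
On $\R^3$, small-data modified scattering goes back to Hayashi and Naumkin \cite{HN} and to Hayashi, Naumkin and Ozawa \cite{HNO}. Other proofs appear in \cite{KP,Van}. Modified wave operators were constructed in \cite{GO}. Nakanishi \cite{Nak} constructed them on $H^{0,s}$, $s>\frac12$, and obtained asymptotic completeness for small data in that space. The Robin problem was first treated in \cite{PX}, from which we take the variables \eqref{eq:gh} and the extension operator of Section \ref{sec:lin}.

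For large defocusing data in $H^1\cap H^{0,1}(\R^3)$, Hirata \cite{Hir} proved weak convergence of a phase-corrected profile. Xie \cite{Xie} proved \eqref{MS} in this class, and also allowed singular external potentials, which we do not consider. Her proof rests on the pseudoconformal energy, which is infinite for the data of interest here. As in her theorem, we obtain no rate for large data.

Arguments below the level of a conserved quantity originate in Bourgain's high--low decomposition \cite{Bou} and in the $I$-method \cite{CKSTT}. For short-range mass-subcritical NLS, Shen and Wu \cite{SW} obtained large-data scattering in weighted spaces of order less than one.

\subsection{Main ideas and organization}
The proof of Theorem \ref{thm:large} consists of an a priori estimate and a convergence argument.

\medskip\noindent{\bf The relaxed energy.}
Write $V_g=(-\Delta)^{-1}|g|^2$. The pseudoconformal law states that
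\[
\mathbf E_t(g)=t^{-1}\|\nabla g\|_{L^2}^2+q\|g\|_{L^2(\partial X)}^2+\frac\lambda2\int V_g|g|^2
\]
has time derivative $-t^{-2}\|\nabla g\|_{L^2}^2$. In place of a Fourier truncation, we regularize $\mathbf E_t$ by its Moreau envelope \cite{Mor},
\[
\cE_N(t)=\min_v\big\{\mathbf E_t(v)+t^{-1}N^2\|g(t)-v\|_{L^2}^2\big\}.
\]
The minimizer acts as the part of $g$ below frequency $N$. Its Euler--Lagrange equation contains the Robin condition and cancels the leading error in $\partial_t\cE_N$. When $\cE_N\lesssim1$, the remaining error over $[T,2T]$ is $O(T^{5/3}N^{-2})$. The tail of the data contributes $N^{2-2\beta}/t$ to $\cE_N$, so we average $\cE_N$ over $N\gtrsim t^{1/(2-2\beta)}$. The errors are then summable over dyadic $T$ exactly when $\beta>\frac25$.

\medskip\noindent{\bf Strong convergence.}
From the minimizers we build an $H^1$ function which is close to $g$ and solves the linear equation with potential $V$, except at a sequence of times where it has summable jumps. We then use two ideas from \cite{Xie}. Integrability of the dissipation prevents concentration of the density, and a test function of bounded amplitude tolerates a phase which is only in $\dot H^1$. The passage from pairings to strong convergence through mass conservation goes back to \cite{TY}.

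\medskip\noindent{\bf Small data at the critical weight.}
We evolve the part of $u_0$ at distance $N$ by the linear flow with potential $V$. Strichartz estimates show that its Galilean norm does not grow before time $N^2$. After that time the continuity equation controls its density, by a variant of an interpolation used in \cite{Xie}. The result is an $L^4$ bound with no loss in $N$, and real interpolation sums the pieces in $\ell^2$.

\medskip
Sections \ref{sec:lin} and \ref{sec:str} contain the linear theory. Section \ref{sec:energy} introduces the relaxed energy and closes the bootstrap. Theorems \ref{thm:large} and \ref{thm:generic} are proved in Section \ref{sec:scat}. Appendix \ref{sec:small} uses only Sections \ref{sec:lin} and \ref{sec:str}.

\section{The Robin flow and the rescaled variables}\label{sec:lin}
We write all arguments for the half-space. For $X=\R^3$, delete the boundary terms and boundary cutoffs, and replace the extension operators by the identity.

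\subsection{Notation and Coulomb estimates}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\la f,k\ra=\int f\bar k$, $x=(x_1,x')$ and $x^*=(-x_1,x')$. Constants may always depend on $q$ and $\lambda$. Sobolev inequalities and mollification on $X$ are understood through even reflection. We fix a smooth radial probability density $\zeta$ supported in the unit ball, and put $\zeta_r=r^{-3}\zeta(\cdot/r)$.

Let $\|f\|_\partial$ be the $L^2(\partial X)$ norm of the trace, and let $Y=L^\infty_{x_1}L^2_{x'}$. For $f\in H^1(X)$,
\begin{equation}\label{eq:trace}
\|f\|_\partial\le\|f\|_Y\lesssim\|f\|_2^{\frac12}\|\nabla f\|_2^{\frac12},\qquad \|f\|_6\lesssim\|\nabla f\|_2.
\end{equation}
The Neumann kernel is $K(x,y)=\frac1{4\pi}(|x-y|^{-1}+|x^*-y|^{-1})\simeq|x-y|^{-1}$, where the reflected term is absent on $\R^3$. Define
\[
V_f=\int_XK(\cdot,y)|f(y)|^2dy,\qquad \cD(f)=\int_XV_f|f|^2=\|\nabla V_f\|_2^2,\qquad \|f\|_Z^2=\|V_f\|_\infty+\|f\|_3^2.
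\]

\begin{lemma}\label{lem:coulomb}
The functionals $\|\cdot\|_Z$ and $\cD^{1/4}$ are norms. Moreover,
\begin{gather}
\|V_f\|_\infty+\|\nabla V_f\|_3\lesssim\|f\|_Z^2\lesssim\|f\|_{L^{3,2}}^2\lesssim\|f\|_2\|f\|_6,\label{eq:Z}\\
\|\nabla(V_f\varphi)\|_2\lesssim\|f\|_Z^2\|\nabla\varphi\|_2,\qquad \varphi\in H^1(X),\label{eq:product}\\
\cD(f)\lesssim\|f\|_2^3\|\nabla f\|_2,\qquad \|f\|_Z^6\lesssim\cD(f)\|\nabla f\|_2^2,\qquad f\in H^1(X).\label{eq:CS}
\end{gather}
\end{lemma}
\begin{proof}
Both $\|V_f\|_\infty^{1/2}$ and
\[
\cD(f)^{\frac14}=\sup\Big\{\Big(\int\chi|f|^2\Big)^{\frac12}:\ 0\le\chi\in L^6,\ \|\nabla\chi\|_2\le1\Big\}
\]
are suprema of seminorms. The bounds \eqref{eq:Z} and the first bound in \eqref{eq:CS} follow from the Hardy--Littlewood--Sobolev inequality, the fact that $|x|^{-1}\in L^{3,\infty}$, and interpolation. H\"older's inequality then gives \eqref{eq:product}.

For the last bound, we have the inequality of Lions \cite{Lions},
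\[
\|f\|_3^3=\int\nabla V_f\cdot\nabla|f|\le\cD(f)^{\frac12}\|\nabla f\|_2.
\]
By Newton's theorem, $0\le|x|^{-1}-|x|^{-1}*\zeta_r\le|x|^{-1}\mathbf 1_{|x|\le r}$. Hence
\[
\|V_f\|_\infty\lesssim r^{-\frac12}\|V_f\|_6+r\|f\|_6^2\lesssim r^{-\frac12}\cD(f)^{\frac12}+r\|\nabla f\|_2^2,
\]
and we optimize in $r$.
\end{proof}

\subsection{The Robin extension and the Galilean norm}
For $Q>0$, let $H_Q=-\Delta$ be the self-adjoint operator with form $\|\nabla f\|_2^2+Q\|f\|_\partial^2$ on $H^1(X)$. Its domain consists of the $f\in H^2(X)$ with $\partial_1f=Qf$ on $\partial X$. Define $E_Qf=f$ on $X$ and
\[
E_Qf(-s,x')=f(s,x')-2Q\int_0^se^{-Qr}f(s-r,x')\,dr,\qquad s>0.
\]
By Minkowski's inequality, $E_Q$ is bounded on $L^p$ and on $Y$, uniformly in $Q$. Let $U_0(t)=e^{-it\Delta}$ on $\R^3$ and $U(t)=e^{itH_q}$. By \cite[Lemma 2.2 and Proposition 2.3]{PX}, $E_Q$ maps $H^1(X)$ into $H^1(\R^3)$ and the domain of $H_Q$ into $H^2(\R^3)$, and
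\begin{equation}\label{eq:intertwine}
E_QH_Q=-\Delta E_Q,\qquad E_qU(t)=U_0(t)E_q.
\end{equation}

For $t>0$, let $\cM_tf(y)=t^{3/2}e^{it|y|^2/4}f(ty)$, so that $g=\cM_tu$. Let $G=2t\nabla+ix=U_0(t)(ix)U_0(-t)$. The map $\cM_t$ is unitary, and
\begin{equation}\label{eq:Mt}
2\nabla\cM_t=\cM_tG,\quad \|\cM_tf\|_6=t\|f\|_6,\quad \|\cM_tf\|_Y^2=t\|f\|_Y^2,\quad \|\cM_tf\|_Z^2=t\|f\|_Z^2.
\end{equation}
Also $V_g(y,t)=tV(ty,t)$. The rescaling turns the Robin parameter $q$ into $qt$, so we set
\[
a_t(\gamma,\varphi)=\la\nabla\gamma,\nabla\varphi\ra+qt\int_{\partial X}\gamma\bar\varphi,\qquad a_t(\gamma)=a_t(\gamma,\gamma),\qquad \tn{\gamma}_t^2=a_t(\gamma)+\|\gamma\|_2^2.
\]
For $W\in\{L^2,L^6,Y\}$ we also set, leaving $t$ implicit,
\[
[\gamma]_W=\|\nabla\gamma\|_W+\big\|qt\,e^{-qty_1}\gamma(0,y')\big\|_W.
\]
Note that $[\gamma]_{L^2}^2\simeq a_t(\gamma)$ and $qt\|\gamma\|_\partial\le[\gamma]_Y$.

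\begin{lemma}\label{lem:equiv}
For $t>0$, the map $\psi\mapsto\gamma=\cM_tU(t)\psi$ is a bijection from $H^{0,1}(X)$ onto $H^1(X)$. Uniformly in $t$, and for $W\in\{L^2,L^6,Y\}$,
\begin{gather}
\tn{\gamma}_t\simeq\|\psi\|_{H^{0,1}}\simeq\|E_q\psi\|_{H^{0,1}},\qquad \|\nabla E_{qt}\gamma\|_W\lesssim[\gamma]_W,\label{eq:equiv}\\
[\gamma]_W+\|\gamma\|_W\simeq\|\cM_tU_0(t)(xE_q\psi)\|_W+\|\gamma\|_W.\label{eq:equivW}
\end{gather}
\end{lemma}
\begin{proof}
Let $\mathcal L=c_1\partial_1+ic_2x_1$, and let $f$ be locally $H^1$ up to the boundary; no regularity is needed if $c_1=0$. Differentiating the definition of $E_Q$ gives, with $x'$ suppressed,
\begin{equation}\label{eq:commute}
(\mathcal LE_Qf)(-s)=-(E_Q\mathcal Lf)(-s)+2c_1Qe^{-Qs}f(0)+2ic_2Q\int_0^sre^{-Qr}f(s-r)\,dr.
\end{equation}
The last term has $W$ norm at most $2|c_2|Q^{-1}\|f\|_W$. Operators acting in $x'$ commute with $E_Q$.

The choice $(c_1,c_2,Q)=(0,1,q)$ gives $\|E_q\psi\|_{H^{0,1}}\simeq\|\psi\|_{H^{0,1}}$. The choice $(1,0,qt)$ gives the bound on $\nabla E_{qt}\gamma$.

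Now take $(2t,1,q)$ and $f=U(t)\psi$. By \eqref{eq:intertwine}, $GE_qf=U_0(t)(ixE_q\psi)$. In particular, either of the conditions $\psi\in H^{0,1}$ and $\gamma\in H^1$ makes $f$ locally $H^1$. On $X$ we have $\cM_tGE_qf=2\nabla\gamma$. On the reflected side, $\cM_t$ turns the second term on the right of \eqref{eq:commute} into a function of modulus $4qt\,e^{-qts}|\gamma(0,y')|$. The other terms then have $W$ norm $O(\|\nabla\gamma\|_W+\|\gamma\|_W)$. This proves \eqref{eq:equivW}, and its case $W=L^2$ gives the remaining assertions.
\end{proof}

\section{Strichartz estimates and linear profiles}\label{sec:str}

\subsection{Local theory}
For an interval $I$, let $\cS(I)=L^\infty_IL^2\cap L^2_IL^6\cap L^4_IY$. Then
\begin{equation}\label{eq:strichartz}
\|U_0(t)F\|_{\cS(\R)}\lesssim\|F\|_{L^2(\R^3)},\qquad \|U(t)f\|_{\cS(\R)}\lesssim\|f\|_{L^2(X)}.
\end{equation}
Indeed, for $U_0$ the $L^2_tL^6_x$ bound is the endpoint estimate of \cite{KT}. The $L^4_tY$ bound follows from the one-dimensional $L^4_tL^\infty_x$ Strichartz estimate, unitarity in $x'$, and Minkowski's inequality. The estimate for $U$ follows from \eqref{eq:intertwine}.

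\begin{proposition}\label{prop:local}
Every $u_0\in L^2(X)$ generates a unique solution in $C([0,\infty);L^2)\cap L^4_{\rm loc}([0,\infty);L^3)$, and $\|u(t)\|_2=\|u_0\|_2$. The map $u_0\mapsto u$ is continuous from $L^2$ to $\cS([0,T])$ for each $T$. If $\|u_0\|_2\le M$, then $\int_0^1\|u\|_Z^2\,dt\lesssim_M1$.
\end{proposition}
\begin{proof}
Existence, uniqueness and mass conservation are \cite[Propositions 3.3 and 4.7]{PX}. By \eqref{eq:Z} we have $\cS(I)\subset L^4_IZ$, so $\|V_uu\|_{L^1_IL^2}\lesssim|I|^{1/2}\|u\|_{\cS(I)}^3$. The analogous bound holds for differences. By \eqref{eq:strichartz}, the Duhamel map is a contraction on a ball of $\cS(I)$ when $|I|$ is small in terms of $M$. Iterating gives the remaining claims.
\end{proof}

\subsection{Linear profiles}
Fix a solution $u$ with potential $V$, and put
\[
\omega(t)=\|u(t)\|_Z^2=t^{-1}\|g(t)\|_Z^2.
\]
Since $\|V\|_\infty\le\omega\in L^1_{\rm loc}$, the linear equation $\partial_tf=i(H_q+\lambda V)f$ has a unitary propagator on $L^2(X)$. If $f$ solves it with $f(0)=f_0$, we call $\gamma(t)=\cM_tf(t)$, $t\ge1$, the \emph{linear profile} with datum $f_0$. Thus $g$ is the linear profile with datum $u_0$. A linear profile may also be prescribed at any time $t_0\ge1$. We call it \emph{regular} if $f_0\in H^{0,1}$. An interval $I\subset[1,\infty)$ is a \emph{step} if $\int_I\omega\le1$.

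\begin{lemma}\label{lem:step}
Let $\gamma$ be a linear profile, $I$ a step and $t_0\in I$. Then
\begin{equation}\label{eq:step0}
\int_I\|\gamma\|_6^2\frac{dt}{t^2}+\Big(\int_I\|\gamma\|_Y^4\frac{dt}{t^2}\Big)^{\frac12}\lesssim\|f_0\|_2^2.
\end{equation}
The profile is regular if and only if $\gamma(t_0)\in H^1$. In that case,
\begin{equation}\label{eq:step1}
\int_I[\gamma]_{L^6}^2\frac{dt}{t^2}+\Big(\int_I[\gamma]_Y^4\frac{dt}{t^2}\Big)^{\frac12}\lesssim\tn{\gamma(t_0)}_{t_0}^2,
\end{equation}
and there is $C_1=C_1(q,\lambda)\ge1$ such that, for all $t,\tau\ge1$,
\begin{equation}\label{eq:gronwall}
\tn{\gamma(t)}_t\lesssim e^{C_1|\int_\tau^t\omega|}\,\tn{\gamma(\tau)}_\tau,\qquad \tn{\gamma(t)}_t\lesssim e^{C_1\int_0^t\omega}\,\|f_0\|_{H^{0,1}}.
\end{equation}
\end{lemma}
\begin{proof}
The function $\psi(t)=U(-t)f(t)$ solves $\psi'=i\lambda U(-t)VU(t)\psi$. The map $\cM_tU(t)$ conjugates $U(-t)VU(t)$ to multiplication by $t^{-1}V_g$. By \eqref{eq:product} and \eqref{eq:equiv}, this operator has norm $O(\omega(t))$ on $H^{0,1}$ as well as on $L^2$. So $\psi$ belongs to $H^{0,1}$ at all times if it does at one time. It is then locally absolutely continuous in $H^{0,1}$, and Gr\"onwall's inequality gives \eqref{eq:gronwall}.

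On a step, $\int_I\|\psi'\|\,dt\lesssim\|\psi(t_0)\|$ in either norm. Write $\psi(t)=\psi(t_0)+\int_{t_0}^t\psi'$ and apply \eqref{eq:strichartz} with Minkowski's inequality. This gives
\[
\|f\|_{\cS(I)}\lesssim\|f_0\|_2,\qquad \|U_0(t)(xE_q\psi(t))\|_{\cS(I)}\lesssim\|\psi(t_0)\|_{H^{0,1}}.
\]
By \eqref{eq:Mt} and Lemma \ref{lem:equiv}, these imply \eqref{eq:step0} and \eqref{eq:step1}.
\end{proof}

For $L>0$, let $\pi_L$ be the nearest-point projection of $\C$ onto $\{|z|\le L\}$. Both $\pi_L$ and $1-\pi_L$ are $1$-Lipschitz. Recall from \eqref{eq:gh} that $\partial_t\theta=t^{-1}V_g$.

\begin{lemma}\label{lem:identities}
A regular linear profile $\gamma$ belongs to $C([1,\infty);H^1)$. For $\varphi\in H^1(X)$, the following hold in integrated form:
\begin{align}
\tfrac d{dt}\la\gamma,\varphi\ra&=it^{-2}a_t(\gamma,\varphi)+i\lambda t^{-1}\la V_g\gamma,\varphi\ra,\label{eq:weak}\\
\tfrac d{dt}a_t(\gamma)&=q\|\gamma\|_\partial^2-2\lambda t^{-1}\Im\la\gamma\nabla V_g,\nabla\gamma\ra.\label{eq:da}
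\end{align}
If $\Theta(t)=\theta(t)-\theta(T)$ for a fixed $T\ge1$, and $\chi$ is real, bounded and Lipschitz, then
\begin{align}
\tfrac d{dt}\la\gamma,e^{i\lambda\Theta}\varphi\ra&=it^{-2}a_t(\gamma,e^{i\lambda\Theta}\varphi),\label{eq:pairing}\\
\Big|\tfrac d{dt}\int\chi|\gamma|^2\Big|&\le2t^{-2}\int|\nabla\chi||\gamma||\nabla\gamma|,\label{eq:continuity}\\
\big|\tfrac d{dt}\|\gamma-\pi_L\gamma\|_2^2\big|&\le2t^{-2}\|\nabla\gamma\|_2^2.\label{eq:amplitude}
\end{align}
\end{lemma}
\begin{proof}
If $\psi\in C_c^\infty(X)$, then $E_q\psi$ is a Schwartz function. Hence $\cM_tU(t)\psi$ is a smooth, rapidly decaying solution of $\partial_t\gamma=it^{-2}H_{qt}\gamma$. It satisfies \eqref{eq:weak} and \eqref{eq:da} without the potential terms. By \eqref{eq:equiv}, these identities and continuity in $H^1$ extend to all $\psi\in H^{0,1}$. For a regular linear profile, $\psi(t)$ is locally absolutely continuous in $H^{0,1}$ and $\cM_tU(t)\psi'=i\lambda t^{-1}V_g\gamma$. The product rule gives \eqref{eq:weak} and \eqref{eq:da}.

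By \eqref{eq:Z}, $e^{i\lambda\Theta}\varphi$ is locally absolutely continuous in $H^1$, and \eqref{eq:pairing} follows. Finally, $\partial_t\gamma\in L^1_{\rm loc}((H^1)^*)$, so the chain rule is justified by mollification in time. The last two derivatives equal twice the real part of the right side of \eqref{eq:weak}, with $\varphi=\chi\gamma$ and $\varphi=\gamma-\pi_L\gamma$ respectively. In both cases $\gamma\bar\varphi$ is real, so the potential and boundary terms drop out.
\end{proof}

\section{The relaxed energy and global bounds}\label{sec:energy}
In this section $\lambda>0$, and constants may also depend on $\beta$ and on an upper bound for $\|u_0\|_2$.

\subsection{The relaxed energy}
Let $P(v)=q\|v\|_\partial^2+\frac\lambda2\cD(v)$. For $t,N\ge1$, define
\begin{equation}\label{eq:EN}
\cE_N(t)=t^{-1}\min_{v\in H^1(X)}\Phi(t,v),\qquad \Phi(t,v)=\|\nabla v\|_2^2+tP(v)+N^2\|g(t)-v\|_2^2.
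\end{equation}
By Lemma \ref{lem:coulomb}, $P$ is convex and continuous on $H^1$, so $\Phi(t,\cdot)$ is strongly convex. It has a unique minimizer $v_N(t)$, which depends continuously in $H^1$ on $t$, $N$ and $g(t)\in L^2$. Put $w_N=g-v_N$. Comparison with $v=0$ gives $\|v_N\|_2\le2\|u_0\|_2$. Also, $\cE_N$ is nondecreasing in $N$, and $\cE_{2N}\le4\cE_N$. The Euler--Lagrange equation for $v=v_N$, $w=w_N$ is
\begin{equation}\label{eq:EL}
H_{qt}v+\lambda tV_vv=N^2w.
\end{equation}
In particular, $v\in H^2(X)$ and $\partial_1v=qtv$ on $\partial X$.

\begin{lemma}\label{lem:almost}
For every $u_0\in L^2$, the function $t\mapsto\cE_N(t)$ is $C^1$, and
\begin{equation}\label{eq:almost}
\frac d{dt}\big(t\cE_N\big)=P(v_N)+\Err_N,\qquad |\Err_N|\lesssim N^{-2}\cE_N\|\nabla v_N\|_2\|\nabla v_N\|_6.
\end{equation}
The term $\Err_N(t)$ is jointly continuous in $(t,N)$.
\end{lemma}
\begin{proof}
\emph{The identity.} Suppose first that $u_0\in H^{0,1}$. By mass conservation and \eqref{eq:weak}, for fixed $v$,
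\[
\partial_t\Phi(t,v)=P(v)+2N^2t^{-2}\,\Im\big(a_t(g,v)+\lambda t\la V_gg,v\ra\big).
\]
This is jointly continuous in $(t,v)$. The increment of $t\cE_N$ between two times lies between the increments of $\Phi(\cdot,v)$ at the two corresponding minimizers. Therefore $\frac d{dt}(t\cE_N)=\partial_t\Phi(t,v_N(t))$.

Write $v=v_N$ and $w=w_N$. Pairing \eqref{eq:EL} with $v$ shows that $\la v,w\ra$ is real. Hence
\[
a_t(g,v)+\lambda t\la V_vg,v\ra=N^2\la v+w,w\ra
\]
is real too. Subtracting this quantity and using the symmetry of $K$, we obtain
\begin{equation}\label{eq:Err}
\Err_N=\frac{2\lambda N^2}t\int(V_g-V_v)\,\Im(w\bar v)=\frac{2\lambda}t\int\big(|g|^2-|v|^2\big)\Psi,
\end{equation}
where $\Psi=N^2\int K(\cdot,y)\Im(w\bar v)(y)\,dy$. By Hardy's inequality, $(w,v)\mapsto\Psi$ is bounded from $L^2\times H^1$ to $L^\infty$. So the last expression in \eqref{eq:Err} is continuous in $t$, $N$ and $g\in L^2$. By Proposition \ref{prop:local}, the integrated identity extends to all $u_0\in L^2$.

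\emph{The estimate.} Let $j=\Im(\bar v\nabla v)$. By \eqref{eq:EL}, $N^2\Im(w\bar v)=-\nabla\cdot j$, and $j_1=0$ on $\partial X$. Integration by parts gives $\|\nabla\Psi\|_2\le\|j\|_2$ and
\[
|\Psi(x)|\lesssim\int_X\frac{|j(y)|}{|x-y|^2}\,dy\lesssim\inf_{r>0}\big(r^{\frac12}\|j\|_6+r^{-\frac12}\|j\|_2\big)\lesssim\|j\|_2^{\frac12}\|j\|_6^{\frac12}.
\]
By the Gagliardo--Nirenberg inequality,
\[
\|v\nabla v\|_2\le\|v\|_6\|\nabla v\|_3\lesssim\|\nabla v\|_2^{\frac32}\|\nabla v\|_6^{\frac12},\qquad
\|v\nabla v\|_6\le\|v\|_\infty\|\nabla v\|_6\lesssim\|\nabla v\|_2^{\frac12}\|\nabla v\|_6^{\frac32}.
\]
Thus $\|\Psi\|_\infty\lesssim\|\nabla v\|_2\|\nabla v\|_6$. Next, pair \eqref{eq:EL} with $\Psi v\in H^1$:
\[
N^2\int\Psi\,\Re(w\bar v)=\int\Psi\big(|\nabla v|^2+\lambda tV_v|v|^2\big)+qt\int_{\partial X}\Psi|v|^2+\Re\int\bar v\,\nabla v\cdot\nabla\Psi.
\]
Since $|g|^2-|v|^2=2\Re(w\bar v)+|w|^2$, and each term of $\Phi(t,v)$ is at most $t\cE_N$, we conclude that
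\[
N^2\Big|\int\big(|g|^2-|v|^2\big)\Psi\Big|\lesssim t\cE_N\|\Psi\|_\infty+\|v\nabla v\|_2^2\lesssim t\cE_N\|\nabla v\|_2\|\nabla v\|_6.\qedhere
\]
\end{proof}

\subsection{Dispersion of the minimizers}
Elliptic regularity alone costs a factor $N$ in passing from $\|\nabla v_N\|_2$ to $\|\nabla v_N\|_6$. On average in time, the cost is only the quantity $\Lambda$ below.

\begin{lemma}\label{lem:disp}
Let $T,b\ge1$, let $\Lambda=T^{2/3}b^{1/3}$, and let $N\ge\Lambda$. Suppose that $\cE_N\le b$ on a compact interval $J\subset[T,2T]$. Let $\widetilde N:J\to[N,2N]$ be continuous, and put $v=v_{\widetilde N(t)}(t)$ and $w=g-v$. Then
\begin{gather}
\int_J\omega\,dt\lesssim\frac{\Lambda^2}T,\label{eq:count}\\
\int_J\big(\|\nabla v\|_6^2+N^2\|w\|_6^2\big)\frac{dt}t\lesssim\Lambda^2Tb,\qquad
\int_J\big(\|\nabla v\|_Y^2+N^2\|w\|_Y^2\big)\frac{dt}t\lesssim\Lambda Tb.\label{eq:disp}
\end{gather}
\end{lemma}
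\begin{proof}
Since $\cE_{\widetilde N}\le4b$, we have, using \eqref{eq:CS} for the last bound,
\begin{equation}\label{eq:vbounds}
a_t(v)+N^2\|w\|_2^2\lesssim Tb,\qquad \cD(v)\lesssim b,\qquad \|v\|_Z^2\lesssim(Tb^2)^{\frac13}=\Lambda^2/T.
\end{equation}
Put $z=\lambda t\widetilde N^{-2}V_vv$. From $\|V_vv\|_2\le\|V_v\|_6\|v\|_3$ and \eqref{eq:product},
\[
N^2\|z\|_2\lesssim\Lambda(Tb)^{\frac12},\qquad N^2\|\nabla z\|_2\lesssim\Lambda^2(Tb)^{\frac12}.
\]
By \eqref{eq:trace} and $\Lambda\le N$, it follows that
\begin{equation}\label{eq:zbound}
N^2\|z\|_6^2\lesssim\Lambda^2Tb,\qquad N^2\|z\|_Y^2\lesssim\Lambda Tb.
\end{equation}

Let $R=\widetilde N^2(\widetilde N^2+H_{qt})^{-1}$. Equation \eqref{eq:EL} says that $v=R(g-z)$ and $w=(1-R)g+Rz$. By \eqref{eq:intertwine}, $R\varphi$ is the restriction to $X$ of $k*E_{qt}\varphi$, where $k(x)=\widetilde N^2e^{-\widetilde N|x|}/(4\pi|x|)$. We have $\int k=1$, $\|\nabla k\|_1\lesssim N$ and $\||x|k\|_1\lesssim N^{-1}$. For $W\in\{L^6,Y\}$, Minkowski's inequality and \eqref{eq:equiv} therefore give
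\begin{equation}\label{eq:resolvent}
\|R\varphi\|_W\lesssim\|\varphi\|_W,\qquad \|\nabla R\varphi\|_W+N\|(1-R)\varphi\|_W\lesssim\min\big\{N\|\varphi\|_W,\,[\varphi]_W\big\}.
\end{equation}

Divide $J$ into at most $n=1+\int_J\omega<\infty$ steps. In a step $I$, choose $t_0\in I$. Let $\gamma_1,\gamma_2$ be the linear profiles with $\gamma_1(t_0)=v_N(t_0)$ and $\gamma_2(t_0)=w_N(t_0)$. Then $g=\gamma_1+\gamma_2$ and $\tn{\gamma_1(t_0)}_{t_0}^2+N^2\|\gamma_2\|_2^2\lesssim Tb$. By \eqref{eq:resolvent},
\[
\|\nabla v\|_W+N\|w\|_W\lesssim[\gamma_1]_W+N\|\gamma_2\|_W+N\|z\|_W\qquad\text{on }I.
\]
Apply Lemma \ref{lem:step}, sum over the steps, and use \eqref{eq:zbound}. This yields
\begin{equation}\label{eq:predisp}
\begin{split}
\int_J\big(\|\nabla v\|_6+N\|w\|_6\big)^2\frac{dt}t&\lesssim(nT+\Lambda^2)\,Tb,\\
\int_J\big(\|\nabla v\|_Y+N\|w\|_Y\big)^4\frac{dt}t&\lesssim(nT+\Lambda^2)\,(Tb)^2.
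\end{split}
\end{equation}

It remains to bound $n$. By \eqref{eq:Z}, $t\omega\lesssim\|v\|_Z^2+\|w\|_2\|w\|_6$. Since $T\le\Lambda^2$ and $T^2b=\Lambda^3\le\Lambda N^2$, the bounds \eqref{eq:vbounds} and \eqref{eq:predisp} give
\[
nT\lesssim\Lambda^2+N^{-2}T^2b\,(nT+\Lambda^2)^{\frac12}\lesssim\Lambda^2+\Lambda(nT)^{\frac12}.
\]
Hence $nT\lesssim\Lambda^2$, which is \eqref{eq:count}. Now \eqref{eq:disp} follows from \eqref{eq:predisp} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Bootstrap closure}
Let $u_0\in H^{0,\beta}$. After decreasing $\beta$, we may assume that $\frac25<\beta<\frac12$. For a constant $A\ge1$ to be chosen, set
\[
\kappa=2-2\beta\in\big(1,\tfrac65\big),\qquad N_0(t)=At^{\frac1\kappa},\qquad d\nu_t(N)=\kappa\Big(\frac{N_0(t)}N\Big)^\kappa\mathbf 1_{N\ge N_0(t)}\frac{dN}N.
\]
Then $\nu_t$ is a probability measure. Define
\[
\cF(t)=\int\cE_N(t)\,d\nu_t(N)=\kappa A^\kappa\int_{N_0(t)}^\infty t\cE_N(t)\,\frac{dN}{N^{1+\kappa}}.
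\]
Since $\cE_N$ is nondecreasing in $N$,
\begin{equation}\label{eq:EbyF}
\cE_N(t)\le\max\{1,N/N_0(t)\}^\kappa\,\cF(t).
\end{equation}
We write $v_*(t)=v_{N_0(t)}(t)$ and $w_*=g-v_*$.

\begin{lemma}\label{lem:F}
The function $\cF$ is finite and continuous on $[1,\infty)$. There is $C_0\ge1$, depending on $\|u_0\|_{H^{0,\beta}}$ but not on $A$, such that
\begin{equation}\label{eq:monotone}
\cF(t)+\int_1^t\|\nabla v_*\|_2^2\frac{d\tau}{\tau^2}\le C_0A^\kappa+\int_1^t\!\!\int\big(|P(v_N)-P(v_*)|+|\Err_N|\big)\,d\nu_\tau(N)\frac{d\tau}\tau.
\end{equation}
\end{lemma}
\begin{proof}
Use the linear profile with datum $\mathbf 1_{\la x\ra\le N}u_0$ as a competitor in \eqref{eq:EN}. By \eqref{eq:gronwall} and \eqref{eq:CS},
\[
\cE_N(t)\lesssim e^{2C_1\int_0^t\omega}\int_X\min\{\la x\ra,N\}^2|u_0|^2\,dx.
\]
Since $\int_0^\infty\min\{\la x\ra,N\}^2N^{-1-\kappa}dN\simeq\la x\ra^{2\beta}$, dominated convergence shows that $\cF$ is finite and continuous. With Proposition \ref{prop:local}, we also get $\cF(1)\le C_0A^\kappa$.

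Let $\cF^{N'}$ be the same integral restricted to $N\le N'$. As long as $N_0(t)<N'$, Lemma \ref{lem:almost} gives
\[
t\,\frac{d}{dt}\cF^{N'}=-\cE_{N_0(t)}(t)+\int_{N\le N'}\big(P(v_N)+\Err_N\big)\,d\nu_t(N).
\]
Here $\cE_{N_0(t)}\ge t^{-1}\|\nabla v_*\|_2^2+P(v_*)$ and $P\ge0$. Integrating in time and letting $N'\to\infty$ proves \eqref{eq:monotone}.
\end{proof}

\begin{proposition}\label{prop:global}
Let $\sigma=\frac1\kappa-\frac56\in(0,\frac16)$. For $A$ sufficiently large, and with constants depending on $\|u_0\|_{H^{0,\beta}}$, we have for all $t\ge1$
\begin{gather}
\cD(g(t))\lesssim1,\qquad \tn{v_*(t)}_t^2\lesssim t,\qquad \|w_*(t)\|_2\lesssim t^{-\frac13-\sigma},\label{eq:global1}\\
\int_t^{2t}\omega\,d\tau\lesssim t^{\frac13},\qquad \int_1^\infty\tn{v_*(\tau)}_\tau^2\,\frac{d\tau}{\tau^2}\lesssim1.\label{eq:global2}
\end{gather}
\end{proposition}
\begin{proof}
Put $B=2C_0A^\kappa$, and assume that $\cF\le B$ on $[1,T_*]$. Until the bootstrap is closed, implicit constants do not depend on $A$ or $T_*$. For $T\in\{1,2,4,\dots\}$, set
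\[
N_T=N_0(T),\qquad \mu_T=T^{\frac53}B^{\frac43}N_T^{-2}=(2C_0)^{\frac43}A^{\frac{4\kappa}3-2}\,T^{-2\sigma}.
\]
Since $\kappa<\frac32$, we can take $A$ so large that $\mu_T\le1$ for every $T$.

Fix a dyadic $T\le T_*$ and let $J=[T,2T]\cap[1,T_*]$. On $J$ we have $N_T\le N_0(t)\le2N_T$. For $N\ge N_T$, put $b_N=B(N/N_T)^\kappa$ and $\Lambda_N=T^{2/3}b_N^{1/3}$. By \eqref{eq:EbyF}, $\cE_N\le b_N$ on $J$. Moreover,
\begin{equation}\label{eq:muN}
\frac{\Lambda_N^2}{N^2}\le\frac{\Lambda_NTb_N}{N^2}=\mu_T\Big(\frac N{N_T}\Big)^{\frac{4\kappa}3-2}\le\mu_T.
\end{equation}
Thus Lemma \ref{lem:disp} applies to $v_N$ for each $N\ge N_T$, and also to $v_*$ with $N=N_T$. We estimate the three errors in \eqref{eq:monotone}.

\emph{The term $\Err_N$.} By \eqref{eq:almost} and \eqref{eq:disp}, $\int_J|\Err_N|\frac{dt}t\lesssim b_N\cdot\Lambda_NTb_NN^{-2}$. Using \eqref{eq:muN},
\[
\int_J\!\int|\Err_N|\,d\nu_t\frac{dt}t\lesssim B\mu_T\int_{N_T}^\infty\Big(\frac N{N_T}\Big)^{\frac{4\kappa}3-2}\frac{dN}N\lesssim B\mu_T.
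\]

\emph{The Coulomb energy.} The function $v_{2N}-v_N=w_N-w_{2N}$ has $L^2$ norm $O((Tb_N)^{1/2}/N)$, and its gradient has $L^2$ norm $O((Tb_N)^{1/2})$. By \eqref{eq:CS},
\[
\cD(v_{2N}-v_N)^{\frac14}\lesssim(Tb_N)^{\frac12}N^{-\frac34}\le\mu_T^{\frac38}\Big(\frac N{N_T}\Big)^{\frac\kappa2-\frac34}.
\]
Since $v_{2^jN}\to g$ in $L^2$, the triangle inequality and Fatou's lemma give $\cD(w_N)^{1/4}\lesssim\mu_T^{3/8}$ on $J$, for all $N\ge N_T$. As $\cD(v_*)\lesssim B$, we obtain
\begin{equation}\label{eq:Dg}
\cD(g)\lesssim B,\qquad |\cD(v_N)-\cD(v_*)|\lesssim B\mu_T^{\frac38}.
\end{equation}

\emph{The boundary energy.} We have $\|v_N-v_*\|_\partial\le\|w_N\|_Y+\|w_*\|_Y$. By \eqref{eq:disp} and \eqref{eq:muN}, $\int_J\|v_N-v_*\|_\partial^2\frac{dt}t\lesssim\mu_T$. Since $\|v_*\|_\partial^2\lesssim B$,
\[
\int_J\big|\|v_N\|_\partial^2-\|v_*\|_\partial^2\big|\frac{dt}t\lesssim(B\mu_T)^{\frac12}+\mu_T\lesssim B\mu_T^{\frac12}.
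\]

The last two estimates are uniform in $N\ge N_T$, and $\nu_t\le2\nu_T$ on $J$. Therefore \eqref{eq:monotone} gives, for $t\le T_*$,
\[
\cF(t)+\int_1^t\|\nabla v_*\|_2^2\frac{d\tau}{\tau^2}\le\frac B2+CB\sum_{T\ \rm dyadic}\mu_T^{\frac38}.
\]
The series converges because $\sigma>0$, and its sum tends to $0$ as $A\to\infty$. Fix $A$ so that the right side is at most $\frac34B$. By continuity of $\cF$, the estimate then holds for all $t\ge1$.

Now \eqref{eq:global1} follows from \eqref{eq:Dg} and $\cE_{N_0(t)}(t)\le B$, and the first bound in \eqref{eq:global2} follows from \eqref{eq:count}. In the second, only the boundary part of the norm remains to be controlled. The Robin condition gives $qt\|v_*\|_\partial\le\|\nabla v_*\|_Y$, so \eqref{eq:disp} yields
\[
\int_T^{2T}qt\|v_*\|_\partial^2\frac{dt}{t^2}\lesssim T^{-2}\int_T^{2T}\|\nabla v_*\|_Y^2\frac{dt}t\lesssim T^{-\frac13}.
\]
This is summable over dyadic $T$.
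\end{proof}

\section{Modified scattering}\label{sec:scat}
In the first two subsections we remain in the setting of Proposition \ref{prop:global}, and constants may depend on $\|u_0\|_{H^{0,\beta}}$.

\subsection{The renormalized profile}
The profile $g$ need not belong to $H^1$, so we first construct a substitute to which Lemma \ref{lem:identities} applies.

\begin{lemma}\label{lem:piecewise}
There is a right-continuous function $\gamma:[1,\infty)\to H^1(X)$ which coincides with a regular linear profile on each interval of a locally finite partition, and which satisfies
\begin{gather}
\|g(t)-\gamma(t)\|_2+\sum_{\tau>t}\|\gamma(\tau)-\gamma(\tau^-)\|_2\lesssim t^{-\sigma},\label{eq:jumps}\\
\tn{\gamma(t)}_t^2\lesssim t,\qquad \int_1^\infty\tn{\gamma(t)}_t^2\,\frac{dt}{t^2}<\infty.\label{eq:dissipation}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:global2}, each dyadic interval $[T,2T)$ is a union of $O(T^{1/3})$ half-open steps. For each step $I$, choose $t_I\in\bar I$ minimizing $\tn{v_*(t)}_t$ over $\bar I$. On $I$, let $\gamma$ be the linear profile with value $v_*(t_I)$ at time $t_I$. By \eqref{eq:gronwall}, $\tn{\gamma(t)}_t\lesssim\tn{v_*(t)}_t$ on $I$, which gives \eqref{eq:dissipation}. By unitarity, $\|g-\gamma\|_2=\|w_*(t_I)\|_2\lesssim T^{-1/3-\sigma}$ on $I$. The jumps in $[T,2T]$ therefore have total size $O(T^{-\sigma})$, and \eqref{eq:jumps} follows.
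\end{proof}

\begin{proposition}\label{prop:convergence}
The profile $h(t)$ converges in $L^2(X)$ to a limit $h_+$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Fix $0<\varepsilon<1$. By \eqref{eq:amplitude} and \eqref{eq:jumps}, for $t\ge T_0$ and uniformly in $L$,
\[
\|(1-\pi_L)\gamma(t)\|_2^2\le\|(1-\pi_L)\gamma(T_0)\|_2^2+CT_0^{-\sigma}+2\int_{T_0}^\infty\|\nabla\gamma\|_2^2\frac{d\tau}{\tau^2}.
\]
Choose first $T_0$ and then $L$ so that $\|(1-\pi_L)\gamma(t)\|_2\le\varepsilon$ for all $t\ge T_0$. By \eqref{eq:dissipation}, we can then choose $T\ge T_0$ with
\[
\tn{\gamma(T)}_T^2\le\varepsilon^2T,\qquad T^{-\sigma}+LT^{-\frac12}\le\varepsilon.
\]

Let $r=T^{-1/2}$ and $\varphi=\min\{1,y_1/r\}\,\pi_L\gamma(T)$. The fundamental theorem of calculus in $y_1$ gives
\[
\int_{y_1<r}|\gamma(T)|^2\le2r\|\gamma(T)\|_\partial^2+2r^2\|\nabla\gamma(T)\|_2^2\lesssim\varepsilon^2.
\]
Hence $\varphi\in H^1(X)$ has zero trace, and
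\[
\|\varphi\|_\infty\le L,\qquad \|\nabla\varphi\|_2\lesssim\varepsilon T^{\frac12},\qquad \|\varphi-g(T)\|_2\lesssim\varepsilon.
\]

Let $\Theta(t)=\theta(t)-\theta(T)$. Since $\|\nabla V_g\|_2^2=\cD(g)\lesssim1$, we have $\|\nabla\Theta(t)\|_2\lesssim\log(t/T)$ for $t\ge T$. We integrate \eqref{eq:pairing}, which has no boundary term here, and add the jumps. For all $t\ge T$,
\[
\big|\la\gamma(t),e^{i\lambda\Theta(t)}\varphi\ra-\la\gamma(T),\varphi\ra\big|\lesssim T^{-\sigma}+\int_T^\infty\tau^{-\frac32}\Big(\varepsilon T^{\frac12}+L\log\frac\tau T\Big)d\tau\lesssim\varepsilon.
\]
Replacing $\gamma$ by $g$ and $\varphi$ by $g(T)$ costs $O(\varepsilon)$. Therefore
\[
\la h(t),h(T)\ra=\la g(t),e^{i\lambda\Theta(t)}g(T)\ra=\|u_0\|_2^2+O(\varepsilon).
\]
By mass conservation, $\|h(t)-h(T)\|_2^2\lesssim\varepsilon$ for all $t\ge T$. So $h(t)$ is Cauchy in $L^2$.
\end{proof}

\subsection{Asymptotics of the phase}
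Set $\phi_\infty=V_{h_+}$. Although Proposition \ref{prop:convergence} gives no rate, the potential converges polynomially.

\begin{lemma}\label{lem:phase}
For $t\ge1$, we have $\|V_g(t)-\phi_\infty\|_{L^2+L^\infty}\lesssim t^{-\sigma/5}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:convergence}, $|\gamma(t)|^2\to|h_+|^2$ in $L^1$. Integrating \eqref{eq:continuity} over $[t,\infty)$ and using Lemma \ref{lem:piecewise}, we get
\[
\Big|\int\chi\big(|g(t)|^2-|h_+|^2\big)\Big|\lesssim t^{-\sigma}\big(\|\chi\|_\infty+\|\nabla\chi\|_\infty\big).
\]
For $0<r\le1$, let $K_r=\min\{K,1/r\}$. Since $|\nabla_yK|\lesssim K^2$, the function $\chi=K_r(x,\cdot)$ satisfies $\|\chi\|_\infty+\|\nabla\chi\|_\infty\lesssim r^{-2}$. The kernel $K-K_r$ is supported in $|x-y|\le r$, so $\|(K-K_r)(\cdot,y)\|_2\lesssim r^{1/2}$. Thus
\[
\|V_g(t)-\phi_\infty\|_{L^2+L^\infty}\lesssim r^{\frac12}+r^{-2}t^{-\sigma},
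\]
and we take $r=t^{-2\sigma/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By Lemma \ref{lem:phase},
\[
\theta(t)-\phi_\infty\log t=\int_1^t\big(V_g(\tau)-\phi_\infty\big)\frac{d\tau}\tau
\]
converges in $L^2+L^\infty$, and hence in measure, to a real function $\ell$. Put $h_\infty=e^{i\lambda\ell}h_+$, so that $\phi_\infty=V_{h_\infty}$. By Proposition \ref{prop:convergence} and dominated convergence,
\[
e^{-i\lambda\phi_\infty\log t}g(t)=e^{i\lambda(\theta(t)-\phi_\infty\log t)}h(t)\longrightarrow h_\infty\qquad\text{in }L^2.
\]
This is \eqref{MS}. Since $\|\nabla V(t)\|_2^2=t^{-1}\cD(g(t))$, the bound \eqref{eq:field_decay} follows from \eqref{eq:global1}. Finally, $\|\nabla\phi_\infty\|_2^2=\cD(h_+)<\infty$ by Fatou's lemma.
\end{proof}

\subsection{Generic data of finite mass}
\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\lambda\in\R$, $\varphi\in C_c^\infty(X)$ and $\|u_0\|_2\le M$. We claim that
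\begin{equation}\label{eq:weakrate}
|\la h(t)-h(T),\varphi\ra|\lesssim_{M,\varphi}T^{-\frac19}\log^2(2T),\qquad 1\le T\le t\le2T.
\end{equation}
By Proposition \ref{prop:local}, the map $u_0\mapsto(g(t),\theta(t))$ is continuous from $L^2$ to $L^2\times L^\infty$. So $u_0\mapsto h(t)$ is continuous on $L^2$, and it suffices to prove \eqref{eq:weakrate} for $u_0\in H^{0,1}$.

For $0<r\le1$, Newton's theorem and mass conservation give
\[
\|V_g-V_g*\zeta_r\|_2\lesssim_Mr^{\frac12},\qquad \|\nabla^k(V_g*\zeta_r)\|_\infty\lesssim_Mr^{-1-k}\quad(k=1,2).
\]
Let $\theta_r=\theta*\zeta_r$. On $[T,2T]$, the pairings $\la h,\varphi\ra$ and $\la g,e^{i\lambda\theta_r}\varphi\ra$ differ by $O(r^{1/2}\log 2T)$. By \eqref{eq:weak},
\[
\tfrac d{dt}\la g,e^{i\lambda\theta_r}\varphi\ra=-it^{-2}\big\la g,\Delta(e^{i\lambda\theta_r}\varphi)\big\ra+i\lambda t^{-1}\big\la(V_g-V_g*\zeta_r)g,e^{i\lambda\theta_r}\varphi\big\ra.
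\]
The right side is $O(T^{-2}r^{-4}\log^2(2T)+T^{-1}r^{1/2})$. The choice $r=T^{-2/9}$ proves \eqref{eq:weakrate}.

Summing over dyadic $T$ shows that $h(t)$ has a weak limit $h_+(u_0)$. It also shows that $u_0\mapsto\la h_+(u_0),\varphi\ra$ is a locally uniform limit of continuous functions. Hence $u_0\mapsto\|h_+(u_0)\|_2$ is lower semicontinuous. The convergence is strong exactly when $\|h_+(u_0)\|_2=\|u_0\|_2$, that is, on the set
\[
\bigcap_{n\ge1}\big\{u_0\in L^2:\ \|u_0\|_2-\|h_+(u_0)\|_2<1/n\big\}.
\]
This is a $G_\delta$ set. If $\lambda>0$, it contains $H^{0,1}$ by Proposition \ref{prop:convergence}, so it is dense.
\end{proof}

\appendix
\section{Small data at the critical weight}\label{sec:small}
We prove Theorem \ref{thm:small}. Let $\varepsilon=\|u_0\|_{H^{0,1/2}}\le\varepsilon_0\le1$. With $C_1$ as in \eqref{eq:gronwall}, fix $\delta>0$ such that
\[
C_1\delta\le\min\big\{\tfrac1{16},\tfrac\beta2-\eta\big\}.
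\]

\subsection{Bootstrap estimates}
We assume that
\begin{equation}\label{eq:boot}
\|g(t)\|_Z^2\le\delta,\qquad 1\le t\le T_*.
\end{equation}
Then $\omega\le\delta/t$, so each interval $[T,2T]\cap[1,T_*]$ is a step. In the next two lemmas all times lie in $[1,T_*]$, and the constants do not depend on $T_*$.

\begin{lemma}\label{lem:growth}
Under \eqref{eq:boot}, let $\gamma$ be a regular linear profile and let $m(t)=\tn{\gamma(t)}_t$. Then
\begin{equation}\label{eq:growth}
m(t)\lesssim(t/\tau)^{C_1\delta}m(\tau)\quad(\tau\le t),\qquad m(t)\lesssim\|f_0\|_{H^{0,1}}+t^{\frac12}\|f_0\|_2.
\end{equation}
\end{lemma}
\begin{proof}
The first bound, and the bound $m(1)\lesssim\|f_0\|_{H^{0,1}}$, follow from \eqref{eq:gronwall} and Proposition \ref{prop:local}. Let $T\le t\le2T$. We estimate the two terms in \eqref{eq:da}. By \eqref{eq:step1},
\[
\int_T^tq\|\gamma\|_\partial^2\,d\tau\lesssim\int_T^t[\gamma]_Y^2\frac{d\tau}{\tau^2}\le T^{-\frac12}\Big(\int_T^t[\gamma]_Y^4\frac{d\tau}{\tau^2}\Big)^{\frac12}\lesssim T^{-\frac12}m(T)^2.
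\]
By \eqref{eq:Z}, \eqref{eq:boot} and \eqref{eq:step0},
\[
\int_T^t\|\nabla V_g\|_3\|\gamma\|_6\|\nabla\gamma\|_2\frac{d\tau}\tau\lesssim m(T)\,T^{\frac12}\Big(\int_T^t\|\gamma\|_6^2\frac{d\tau}{\tau^2}\Big)^{\frac12}\lesssim T^{\frac12}\|f_0\|_2\,m(T).
\]
It follows that $m(t)\le(1+CT^{-1/2})m(T)+CT^{1/2}\|f_0\|_2$. We iterate this over dyadic $T$. The product of the factors $1+CT^{-1/2}$ converges, which gives the second bound.
\end{proof}

\begin{lemma}\label{lem:L4}
Under \eqref{eq:boot}, if $N\ge1$ and $f_0$ is supported in $\{\la x\ra\le N\}$, then its linear profile satisfies
\[
\|\gamma(t)\|_4\lesssim N^{\frac34}\|f_0\|_2.
\]
\end{lemma}
\begin{proof}
Normalize $\|f_0\|_2=1$. By Lemma \ref{lem:growth}, $m(t)\lesssim N(1+t/N^2)^{1/16}$. For $t\le N^2$, the claim follows from $\|\gamma\|_4\lesssim\|\gamma\|_2^{1/4}\|\nabla\gamma\|_2^{3/4}$.

Now let $T=2^jN^2$ with $j\ge0$, let $T\le t\le2T$, and put $\varrho=|\gamma(t)|^2-|\gamma(T)|^2$. On $[T,t]$ we have $\|\gamma\nabla\gamma\|_{3/2}\lesssim m(T)^2$. Together with \eqref{eq:continuity}, this gives
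\[
\|\nabla\varrho\|_{3/2}\lesssim m(T)^2,\qquad \Big|\int\chi\varrho\Big|\lesssim T^{-1}m(T)^2\|\nabla\chi\|_3.
\]
Take $\chi=\varrho*\zeta_r$. The difference $\varrho-\chi$ is the convolution of $\nabla\varrho$ with a kernel bounded by $C|x|^{-2}\mathbf 1_{|x|\le r}$. Young's inequality therefore gives
\[
\|\varrho-\chi\|_2\lesssim r^{\frac12}\|\nabla\varrho\|_{3/2},\qquad \|\nabla\chi\|_3\lesssim r^{-\frac32}\|\varrho\|_2.
\]
Writing $\|\varrho\|_2^2=\int\varrho(\varrho-\chi)+\int\varrho\chi$ and choosing $r=T^{-1/2}$, we find
\[
\|\varrho\|_2\lesssim\big(r^{\frac12}+T^{-1}r^{-\frac32}\big)m(T)^2\lesssim T^{-\frac14}m(T)^2\lesssim2^{-\frac j8}N^{\frac32}.
\]
Summing in $j$ gives $\||\gamma(t)|^2\|_2\lesssim N^{3/2}$.
\end{proof}

\begin{proposition}\label{prop:critical}
If $\varepsilon_0$ is sufficiently small, then \eqref{eq:boot} holds for every $T_*$, and $\|g(t)\|_Z\lesssim\varepsilon$ for all $t\ge1$.
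\end{proposition}
\begin{proof}
For $k\ge0$, let $\gamma_k$ be the linear profile with datum $f_k=\mathbf 1_{2^k\le\la x\ra<2^{k+1}}u_0$. Then $g=\sum_k\gamma_k$. The $J$-method description of $(L^2,L^4)_{\frac23,2}=L^{3,2}$ (see \cite[Chapters 3 and 5]{BL}) gives
\begin{equation}\label{eq:Jmethod}
\Big\|\sum_k\gamma_k\Big\|_{L^{3,2}}^2\lesssim\sum_k2^k\big(\|\gamma_k\|_2+2^{-\frac{3k}4}\|\gamma_k\|_4\big)^2.
\end{equation}
Without any bootstrap assumption, \eqref{eq:gronwall} gives $\|\gamma_k(t)\|_4\lesssim e^{C_1\int_0^t\omega}\,2^{3k/4}\|f_k\|_2$. Applying \eqref{eq:Jmethod} to the tails of the series, we see that it converges in $L^{3,2}$ locally uniformly in time. Hence $\|g(t)\|_Z$ is continuous. The same bound gives $\|g(1)\|_Z\lesssim\varepsilon$.

Under \eqref{eq:boot}, Lemma \ref{lem:L4} and \eqref{eq:Jmethod} give
\[
\|g(t)\|_Z^2\lesssim\sum_k2^k\|f_k\|_2^2\lesssim\varepsilon^2,\qquad 1\le t\le T_*.
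\]
For $\varepsilon_0^2\ll\delta$ this strictly improves \eqref{eq:boot}, and the claim follows by continuity.
\end{proof}

\subsection{Convergence of the renormalized profile}
\begin{proof}[Proof of Theorem \ref{thm:small}]
The second bound in \eqref{eq:small_rate} is Proposition \ref{prop:critical}. Define the unitary operator $\Omega(t)f_0=e^{-i\lambda\theta(t)}\gamma(t)$, where $\gamma$ is the linear profile with datum $f_0$. Then $h(t)=\Omega(t)u_0$.

Let $f_0\in H^{0,1}$ and $T\le t\le2T$, and put $\Theta=\theta-\theta(T)$. On $[T,2T]$ we have $\|\nabla\Theta\|_3\lesssim1$, so $a_\tau(e^{i\lambda\Theta}\gamma(T))\lesssim m(T)^2$. By \eqref{eq:pairing} with $\varphi=\gamma(T)$, and by \eqref{eq:growth},
\begin{align*}
\|(\Omega(t)-\Omega(T))f_0\|_2^2&=2\Re\big(\|\gamma(T)\|_2^2-\la\gamma(t),e^{i\lambda\Theta(t)}\gamma(T)\ra\big)\\
&\lesssim T^{-1}m(T)^2\lesssim T^{-1+2C_1\delta}\|f_0\|_{H^{0,1}}^2.
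\end{align*}
So $\Omega(t)$ converges strongly on $L^2$ to an isometry $\Omega_+$, and
\[
\|(\Omega(t)-\Omega_+)f_0\|_2\lesssim t^{-\frac12+C_1\delta}\|f_0\|_{H^{0,1}}.
\]
Let $h_+=\Omega_+u_0$. We apply this bound to $\mathbf 1_{\la x\ra\le\sqrt t}\,u_0$, and estimate the rest of $u_0$ in $L^2$. The result is
\[
\|h(t)-h_+\|_2\lesssim t^{-\frac\beta2+C_1\delta}\|u_0\|_{H^{0,\beta}}\le t^{-\eta}\|u_0\|_{H^{0,\beta}}.
\]

By Proposition \ref{prop:critical} and Fatou's lemma, $\|h(t)\|_3+\|h_+\|_3\lesssim1$. With $\phi_\infty=V_{h_+}$, the Hardy--Littlewood--Sobolev inequality gives
\[
\|V_g(t)-\phi_\infty\|_6\lesssim\big\||h(t)|^2-|h_+|^2\big\|_{6/5}\lesssim t^{-\eta}\|u_0\|_{H^{0,\beta}}.
\]
Hence $\theta(t)-\phi_\infty\log t$ converges in $L^6$ to a real function $\ell$, at the same rate. Put $h_\infty=e^{i\lambda\ell}h_+$. Then $\phi_\infty=V_{h_\infty}$, and
\[
\|\mathfrak r(t)\|_2\le\|h(t)-h_+\|_2+|\lambda|\,\|h_+\|_3\,\|\theta(t)-\phi_\infty\log t-\ell\|_6\lesssim t^{-\eta}\|u_0\|_{H^{0,\beta}}.\qedhere
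\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{Bou} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, \emph{Int. Math. Res. Not.} (1998), no.~5, 253--283.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation, \emph{Math. Res. Lett.} 9 (2002), 659--682.
\bibitem{GO} J. Ginibre and T. Ozawa, Long range scattering for nonlinear Schr\"odinger and Hartree equations in space dimension $n\ge2$, \emph{Comm. Math. Phys.} 151 (1993), 619--645.
\bibitem{HN} N. Hayashi and P. I. Naumkin, Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations, \emph{Amer. J. Math.} 120 (1998), 369--389.
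\bibitem{HNO} N. Hayashi, P. I. Naumkin and T. Ozawa, Scattering theory for the Hartree equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1256--1267.
\bibitem{Hir} H. Hirata, Large time behavior of solution for Hartree equation with long range interaction, \emph{Tokyo J. Math.} 18 (1995), 167--177.
\bibitem{KP} J. Kato and F. Pusateri, A new proof of long-range scattering for critical nonlinear Schr\"odinger equations, \emph{Differential Integral Equations} 24 (2011), 923--940.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.
\bibitem{Lieb} E. H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Stud. Appl. Math.} 57 (1977), 93--105.
\bibitem{Lions} P.-L. Lions, Solutions of Hartree--Fock equations for Coulomb systems, \emph{Comm. Math. Phys.} 109 (1987), 33--97.
\bibitem{Mor} J.-J. Moreau, Proximit\'e et dualit\'e dans un espace hilbertien, \emph{Bull. Soc. Math. France} 93 (1965), 273--299.
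\bibitem{Nak} K. Nakanishi, Modified wave operators for the Hartree equation with data, image and convergence in the same space, \emph{Commun. Pure Appl. Anal.} 1 (2002), 237--252.
\bibitem{PX} B. Pausader and M. Xie, A physical-space approach to modified scattering for the 3D Hartree equation: full-space and Robin half-space, arXiv:2610.21002 (2026).
\bibitem{SW} J. Shen and Y. Wu, Scattering for defocusing mass sub-critical NLS, arXiv:2310.14688 (2023).
\bibitem{TY} Y. Tsutsumi and K. Yajima, The asymptotic behavior of nonlinear Schr\"odinger equations, \emph{Bull. Amer. Math. Soc.} 11 (1984), 186--188.
\bibitem{Van} T. Van Hoose, Modified scattering for the Hartree nonlinear Schr\"odinger equation, arXiv:2407.18411 (2024).
\bibitem{Xie} M. Xie, Modified scattering for the 3D Hartree equation with singular external potentials, arXiv:2610.32939 (2026).
\end{thebibliography}

\end{document}
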